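\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Nonlinear Stage of the Modulational Instability:\\ Collapse of a Homogeneous Bose Gas With Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that arbitrarily small, smooth, compactly supported perturbations of a homogeneous condensate can collapse in finite time under the three-dimensional cubic nonlinear Schr\"odinger equation with attraction. The collapse persists under small radial changes of the data. If a weak repulsion $\frac{\beta}{3}|\psi|^6$ is added to the Hamiltonian, the same perturbations raise the density above $1/(3\beta)$.
\end{abstract}

\maketitle

\section{Introduction}

A cold gas of atoms with negative scattering length is unstable to long-wave modulations of its density (for the experiments see Ref.~\onlinecite{TH}). At zero temperature its condensate is described by the Hamiltonian
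\begin{equation}
H=\int\Big[\frac{\hbar^2}{2m}|\nabla\psi|^2+\frac G2|\psi|^4+\frac{\beta_0}{3}|\psi|^6\Big]dx,\qquad G<0,\quad \beta_0\ge0 .
\end{equation}
Flambaum and Kuznetsov \cite{FK} considered an initially homogeneous gas of density $n_0$. They argued that the instability divides it into clusters, that the clusters collapse by the virial theorem, and that the compression continues up to a density of order $|G|/\beta_0$.

This argument is not a proof. A cluster exchanges particles and energy with an infinite medium, and the moment $\int r^2(|\psi|^2-n_0)dx$ has no definite sign. The homogeneous state itself has negative energy density and never collapses.

The rigorous theory of collapse deals with localized clouds. For negative energy, collapse was proved for finite variance \cite{VPT,Glassey}, for radial data \cite{OT}, and recently by Yang \cite{Yang} for all $H^1$ data. A self-similar collapse has also been constructed \cite{DS}. On a homogeneous background the instability is understood mainly in one dimension \cite{Munoz,BM}, where the cubic equation is integrable and modulated wave trains appear instead of a singularity. We know of no proof that a small perturbation of the three-dimensional homogeneous state can collapse.

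Here we give such a proof. We use the quasi-classical picture of Zakharov and Kuznetsov \cite{ZK}, in which the gas is a fluid with negative pressure and contracts self-similarly. By changing the similarity exponent slowly from scale to scale, we join a contracting flow to the gas at rest. The main difficulty is to find an exact wave function near this flow. The Cauchy problem amplifies errors exponentially, and the general results on the quasi-classical limit \cite{Gerard,Thomann} need analytic data and short times. We therefore remove the error without prescribing initial data. A virial estimate then shows that the solution obtained, and all radial solutions near it, must collapse.

\section{Instability and Collapse}

Measure the density in units of $n_0$ and the time in units of $\hbar/(|G|n_0)$. With the corresponding unit of length and $\beta=\beta_0n_0/|G|$, the equation of motion is
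\begin{equation}\label{nls}
i\psi_t+\tfrac12\Delta\psi+(|\psi|^2-\beta|\psi|^4)\psi=0,\qquad
\psi=e^{i(1-\beta)t}(1+w),\qquad x\in\R^3,\quad r=|x| .
\end{equation}
For $\beta=0$ the state $w=0$ is unstable with growth rate $k(1-k^2/4)^{1/2}$ at wave number $k<2$.

We use the standard local theory in the algebra $H^2(\R^3)$ \cite{Caz}. The solution $w$ exists locally, conserves the energy, and depends continuously on $w(0)$ and $\beta$ on compact time intervals. It can be continued as long as $\sup|\psi|$ stays bounded. \emph{Collapse} means that the lifetime is finite, so that the density is unbounded.

\begin{theorem}
Let $s\ge2$ be an integer and let $\kappa>0$. For every sufficiently small $\varepsilon>0$ there are a radial $w_*\in C_c^\infty(\R^3)$ with $\|w_*\|_{H^s}\le\varepsilon$ and a number $\delta>0$ with the following property. If $w(0)$ is radial and $\|w(0)-w_*\|_{H^2}\le\delta$, then:

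(i) for $\beta=0$ the solution collapses no later than $t=\varepsilon^{-\kappa}$;

(ii) for $0<\beta\le\delta$ the density $|\psi|^2$ exceeds $1/(3\beta)$ at some point no later than $t=\varepsilon^{-\kappa}$.
\end{theorem}

Throughout, $\zeta(r)$ is a smooth nonincreasing function equal to $1$ for $r\le1$ and to $0$ for $r\ge2$.

\subsection{Virial theorem on a homogeneous background}

Put $\rho=|\psi|^2$ and $W(t)=\int(\rho-1)^2dx$. We first show that a solution which has accumulated too large a value of $\int W dt$ cannot survive. The localized moment is that of Ref.~\onlinecite{OT}, integrated twice in time as in Ref.~\onlinecite{MRS}. The additional point is that $\|w\|_{L^2}$ is not conserved.

\begin{lemma}\label{Lvir}
Let $\Theta\ge2$ and $0<t_1\le\Theta$. Let $w$ be a radial $H^2$ solution on $[0,t_1+1]$ with $0\le\beta\rho\le1/3$. Suppose that $\|w(0)\|_{H^2}\le1$ and that $\|w(t)\|_{L^2}\le\Theta$ for $t\le t_1$. Then
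$I:=\int_0^{t_1}W\,dt\le C\Theta^{12}$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
The function $\phi=1+w$ satisfies $i\phi_t+\frac12\Delta\phi+g\phi=0$ with $g=(\rho-1)(1-\beta-\beta\rho)$. Since $\rho\to1$ at infinity, $\beta\le1/3$, and so $|g|\le|\rho-1|$. Put
\[
\mathcal G=(\rho-1)^2\big[\tfrac12-\tfrac\beta3(\rho+2)\big],\qquad
\Pi=\tfrac12(\rho^2-1)-\tfrac{2\beta}3(\rho^3-1).
\]
Conservation of energy gives $\int|\nabla w|^2\le C+2\int\mathcal G\le C+W$. Let $m=1+\|w\|_{L^2}$. The radial inequality \cite{Strauss} $\sup_{r\ge1}|w|^2\le C\|w\|_{L^2}\|\nabla w\|_{L^2}$ gives
\begin{equation}\label{W1}
W_1:=\int_{r\ge1}(\rho-1)^2dx\le Cm^3(1+W)^{1/2}.
\end{equation}

Let $p(r)=-\int_r^\infty r'\zeta(r')dr'$ and $\mathcal V=\int p\rho\,dx$. The weight has compact support, $p''\le1$, and $\Delta p=3$ for $r\le1$. Hence $|\mathcal V|\le Cm^2$ and $|\mathcal V'(0)|\le C$. The virial identity gives
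\[
\mathcal V''=\int\big[p''|\phi_r|^2-\Pi\,\Delta p-\tfrac14\rho\,\Delta^2p\big]dx
\le\int_{r\le1}(2\mathcal G-3\Pi)dx+C(1+W_1).
\]
Here $2\mathcal G-3\Pi\le-(\frac12-\frac43\beta\rho)\rho^2+\frac52\le-\frac1{18}\rho^2+\frac52$. By \eqref{W1} and Young's inequality,
\begin{equation}\label{V2}
\mathcal V''\le-W/36+Cm^6 .
\end{equation}

Next, $z=w+\zeta$ satisfies $iz_t+\frac12\Delta z+gz=\frac12\Delta\zeta-(1-\zeta)g$. Since $g$ is real, $\frac d{dt}\|z\|_{L^2}\le C+W_1^{1/2}$. Thus, with an absolute $C_0\ge2$ and $t_2=t_1+d$, $0\le d\le1$,
\begin{equation}\label{mass}
m(t_2)\le C_0\Theta+C\int_{t_1}^{t_2}m^{3/2}(1+W)^{1/4}dt .
\end{equation}
Suppose that $m\le2C_0\Theta$ up to the time $t_2$. From \eqref{V2} we have $\mathcal V'(t_1)\le-I/36+C\Theta^7$. Taylor's formula on $[t_1,t_2]$ then gives
\begin{equation}\label{twice}
d\,I+\int_{t_1}^{t_2}(t_2-t)W\,dt\le C\Theta^7 .
\end{equation}
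By H\"older's inequality, $\int_{t_1}^{t_2}(1+W)^{1/4}dt\le C\Theta^{7/4}d^{1/2}$. So \eqref{mass} gives $m(t_2)<2C_0\Theta$ whenever $d\le c\Theta^{-5}$, with $c$ small. By continuity the supposition holds for $d=c\Theta^{-5}$, and \eqref{twice} proves the lemma.
\end{proof}

\subsection{Self-similar compression}

Until the last subsection $\beta=0$. Introduce a small parameter $h$ and take $ht$, $hx$ as new variables, again denoted by $t$, $x$:
\begin{equation}\label{hnls}
ih\psi_t+\tfrac{h^2}2\Delta\psi+|\psi|^2\psi=0 .
\end{equation}
Consider the hydrodynamic system
\begin{equation}\label{euler}
n_t+\dv(n\nabla\Phi)=0,\qquad \Phi_t+\tfrac12|\nabla\Phi|^2=n+B .
\end{equation}
If it holds, substitution of $\psi_a=\sqrt n\,e^{i\Phi/h}$ into \eqref{hnls} leaves the residual
\begin{equation}\label{res}
(\mathcal B(n)-B)\psi_a,\qquad \mathcal B(n)=\frac{h^2\Delta\sqrt n}{2\sqrt n}.
\end{equation}
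We write $v=\Phi_r$. Self-similar solutions with $B=0$ go back to Ref.~\onlinecite{ZK}. We need a smooth family of them that includes the state of rest.

\begin{lemma}\label{Lss}
For $5/12\le\alpha\le1$, system \eqref{euler} with $B=0$ has a radial solution $\Phi_\alpha$, $n_\alpha>0$. It is jointly smooth in $(\alpha,t,x)$ for $t\le0$, $(t,x)\ne0$. Moreover $\Phi_1=t$, and for every $\lambda>0$
\begin{equation}\label{sim}
\Phi_\alpha(\lambda t,\lambda^\alpha x)=\lambda^{2\alpha-1}\Phi_\alpha(t,x)+\mathrm{const}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=r/|t|^\alpha$, $v=(r/t)V(\xi)$ and $n=(r/t)^2\Sigma(\xi)$. Let a prime denote $\xi\,d/d\xi$, and put $\gamma=\alpha-V$, $V_0=\frac23(1-\alpha)$. The continuity equation and $v_t+vv_r=n_r$ become
\[
\gamma\Sigma'+2(1-V)\Sigma=\Sigma(3V+V'),\qquad \Sigma'+2\Sigma=-\gamma V'-V(1-V),
\]
that is,
\begin{equation}\label{ode}
V'=\frac{3\Sigma(V_0-V)-\gamma V(1-V)}{\gamma^2+\Sigma},\qquad
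\frac{\Sigma'}{\Sigma}=-2-\frac{3\gamma(V_0-V)+V(1-V)}{\gamma^2+\Sigma}.
\end{equation}
In the variables $(1/\Sigma,V)$ the point $(0,V_0)$ is an analytic saddle with eigenvalues $2$ and $-3$. Its outgoing separatrix is given by convergent series in $\xi^2$, analytic in $\alpha$:
\[
1/\Sigma=\xi^2+\dots,\qquad V=V_0-\tfrac15V_0(1-V_0)(\alpha-V_0)\xi^2+\dots
\]
So the flow is smooth at $r=0$ and has positive density there. For $\alpha=1$ it is $V=0$, $n=1$.

In the strip $0\le V\le V_0$ we have $\gamma\ge(5\alpha-2)/3\ge1/36$. The trajectory stays in this strip, because for $\alpha<1$ we have $V'>0$ at $V=0$ and $V'<0$ at $V=V_0$. Hence $-C\le\Sigma'/\Sigma\le-2$, and the solution exists for all $\xi$. For $\xi\ge1$ we also have $V'\le C\Sigma-cV$. Therefore $V+\Sigma=O(\xi^{-c})$ for some $c>0$.

Put $z=\xi^{-1/\alpha}=|t|r^{-1/\alpha}$, $V=z\tilde V$ and $\Sigma=z^2\tilde\Sigma$. By \eqref{ode}, $V'=-V/\alpha+O(\Sigma+V^2)$ and $\Sigma'/\Sigma=-2/\alpha+O(V+\Sigma)$. Thus
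\[
\tilde V_z=a_1\tilde\Sigma+a_2\tilde V^2,\qquad(\ln\tilde\Sigma)_z=a_3\tilde V+a_4z\tilde\Sigma ,
\]
where the $a_i$ are smooth functions of $(z\tilde V,z^2\tilde\Sigma,\alpha)$. The quantity $\tilde V+z\tilde\Sigma=(V+\Sigma)/z$ is integrable at $z=0$. So $\ln\tilde\Sigma$ is bounded, and then $\tilde V$ is bounded by Gronwall's inequality. The system is regular at $z=0$, so its solution extends there, smoothly in $z$ and $\alpha$. Hence $v=-r^{1-1/\alpha}\tilde V$ and $n=r^{2-2/\alpha}\tilde\Sigma>0$ are smooth up to $t=0$ for $r>0$.

Finally, $\Phi_\alpha$ is the primitive of the closed form $v\,dr+(n-v^2/2)dt$ with $\Phi_\alpha(-1,0)=-1$.
\end{proof}

In the core $r\le|t|^\alpha$ of this flow, $\int n^2dx$ is proportional to $|t|^{7\alpha-4}$. For $\alpha=5/12$ this is not integrable in time, which is what we need in order to use Lemma~\ref{Lvir}.

\subsection{Matching to the gas at rest}

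Let $J$ be a large integer. For $j\in\mathbb Z$ put
\[
\alpha_j=\min\{1,\max\{5/12,\,1+j/J\}\},\qquad T_j=2^j,\qquad R_0=1,\qquad R_{j+1}=2^{\alpha_j}R_j .
\]
With $X_j=(t/T_j,x/R_j)$ define the cells
\[
A_j=\{\tfrac14<|X_j|<4\},\qquad A_j'=\{\tfrac12\le|X_j|\le2\},\qquad Q_j=A_j\cap\{t<0\}.
\]
The cells $A_i$ and $A_j$ meet only if $|i-j|\le9$. The functions $\chi_j=\zeta(|X_j|)-\zeta(|X_{j-1}|)\ge0$ are supported in $A_j'$ and sum to $1$ away from the origin.

The \emph{units of cell $j$} are $T_j$ for time and $R_j$ for length. Thus $\Phi$ is measured in $R_j^2/T_j$, both $n$ and $B$ in $R_j^2/T_j^2$, and $n_t$ in $R_j^2/T_j^3$. The units of overlapping cells differ by bounded factors. In cell units \eqref{euler} keeps its form, while $h$ is replaced by $h_j=hT_j/R_j^2$. For $j\le0$ we have $R_j\ge T_j$ and $R_j\ge c_JT_j^{5/12}$, and for $j\ge0$ we have $R_j=T_j$. Hence
\begin{equation}\label{hj}
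h_j\le C_J\,h\,2^{-|j|/6}.
\end{equation}

Put $\Phi^{(j)}=(R_j^2/T_j)\Phi_{\alpha_j}(X_j)+c_j$. By \eqref{sim} the constants $c_j$ can be chosen so that $\Phi^{(j)}=t$ for $j\ge0$ and
\[
\Phi^{(j)}-\Phi^{(j-1)}=(R_j^2/T_j)(\Phi_{\alpha_j}-\Phi_{\alpha_{j-1}})(X_j).
\]
Let $\Phi^0=\sum\chi_j\Phi^{(j)}$ and $n^0=\Phi^0_t+\frac12|\nabla\Phi^0|^2$. On $Q_j$, in cell units, $\Phi^0-\Phi^{(j)}$ is $O(1/J)$ in every $C^m$. It vanishes unless $-J-10\le j\le10$. In particular, for large $J$ the density $n^0$ is bounded below in cell units.

Fix $K\ge10$. Put $\omega_j=\min(1,2^{-Kj})$ and
\[
[f]_m^2=\sum_j\omega_j^{-2}\|f\|^2_{H^m(Q_j)},
\]
each term being computed in the units of its cell. Let $\mathcal F(\Phi,B)=n_t+\dv(n\nabla\Phi)$, with $n$ defined by the second equation in \eqref{euler}. The error of $\Phi^0$ is $O(1/J)$ in $O(J)$ cells, so
\begin{equation}\label{err0}
[\mathcal F(\Phi^0,0)]_m\le C_{m,K}J^{-1/2}.
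\end{equation}
The linearization of $\mathcal F$ in $\Phi$ at $(\Phi^0,0)$ is
\[
P\varphi=\partial_tD\varphi+\dv(\nabla\Phi^0\,D\varphi+n^0\nabla\varphi),\qquad D=\partial_t+\nabla\Phi^0\cdot\nabla .
\]
It is symmetric and elliptic in space-time, with quadratic form $(D\varphi)^2+n^0|\nabla\varphi|^2$. We impose no condition at $t=0$. This allows us to invert $P$ by duality and unique continuation, in the manner of Malgrange \cite{Mal}.

\begin{lemma}\label{Lell}
There is a linear operator $\mathcal R$ on radial functions such that $P\mathcal Rg=g$ for $t<0$ and $[\mathcal Rg]_{m+2}\le C_{m,K}[g]_m$ for all $m\ge0$. The constants do not depend on $J$.
\end{lemma}

\begin{proof}
In cell units, extend $g$, $\nabla\Phi^0$ and $\ln n^0$ from $Q_j$ to $A_j$ by Stein's operator \cite{Stein}, which is bounded in all Sobolev norms. Glue the resulting extensions of $g$, $\nabla\Phi^0$ and $n^0$ with the $\chi_j$. Then $P$ is a symmetric operator on $\R^4\setminus0$. In cell units it is uniformly elliptic, with coefficients uniformly bounded in each $C^m$.

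Let $O$ be $\R^4\setminus0$ with all the balls $|X_j-(1,0)|\le1/10$ removed. These balls lie in $t>0$. For every $\eta>0$ there is $C_\eta$, independent of $j$ and $J$, such that
\begin{equation}\label{uc}
\|u\|_{L^2(A_j')}\le\eta\|u\|_{L^2(A_j)}+C_\eta T_j^2\|Pu\|_{L^2(A_j)},\qquad u\in C_c^\infty(O).
\end{equation}
Otherwise, in cell units, there would be a sequence with $\|u\|_{L^2(A')}=1$, with $u$ bounded in $L^2(A)$, and with $Pu\to0$. By the interior $H^2$ estimate, a subsequence converges to a nonzero solution of a second-order elliptic equation with smooth real coefficients. This solution vanishes on a ball in the connected annulus $A$. That contradicts the unique continuation theorem \cite{Aron}.

Let $\lambda_j=\omega_j(R_j^2/T_j^3)(T_jR_j^3)^{1/2}$. The ratios of neighbouring $\lambda_j$ are bounded in terms of $K$. Square \eqref{uc}, multiply by $\lambda_j^2$ and sum. For small $\eta$ we get
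\[
\sum\lambda_j^2\|u\|^2_{L^2(A_j)}\le C_K\sum\lambda_j^2T_j^4\|Pu\|_{L^2(A_j)}^2 .
\]
Apply the Riesz theorem to the functional $Pu\mapsto\int gu$. It gives a solution of $P\varphi=g$ in $O$, linear in $g$, with
\[
\sum\lambda_j^{-2}T_j^{-4}\|\varphi\|^2_{L^2(A_j)}\le C_K\sum\lambda_j^{-2}\|g\|^2_{L^2(A_j)}.
\]
In cell units this is the $L^2$ bound with the weights $\omega_j^{-2}$. A neighbourhood of $\overline{Q_j}$ of fixed size lies in $O$, so interior regularity gives the bounds for all $m$. Finally, restrict $\varphi$ to $t<0$ and average it over rotations.
\end{proof}

\begin{lemma}\label{Lapp}
Let $K\ge10$, $M\ge1$ and $m\ge6$ be integers. There is $J$ such that, for all small $h$, system \eqref{euler} has a radial solution $(\Phi,n,B)$ for $t<0$, with $n>0$ and with the following bounds on $Q_j$ in cell units.

(a) The $C^6$ norms of $n$, $1/n$, $\nabla\Phi$ and the $C^1$ norm of $B/h_j^2$ are bounded by an absolute constant. The $C^m$ norms of $n$, $1/n$, $\nabla\Phi$ are bounded independently of $j$ and $h$.

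(b) $\|\Phi-t\|_{C^m}+\|n-1\|_{C^m}\le2^{-Kj}$ for $j>10$.

(c) $\|\mathcal B(n)-B\|_{C^m}\le h^M\omega_j$.
\end{lemma}

\begin{proof}
For given $B$ we seek $\Phi=\Phi^0+\mathcal Rg$, where $g$ is a fixed point of
\[
g\mapsto g-\mathcal F(\Phi^0+\mathcal Rg,B).
\]
This map equals $-\mathcal F(\Phi^0,0)$ plus polynomial terms that contain $B$ or are at least quadratic in $\mathcal Rg$. They involve at most one derivative of $B$ and two of $\mathcal Rg$. For $l\ge3$ the space $H^l(Q_j)$ is an algebra, and $\omega_j\le1$.

By \eqref{err0} and Lemma~\ref{Lell}, for large $J$ and $[B]_{l+1}\le J^{-1/2}$ the map is therefore a contraction of a ball $[g]_l\le C_{l,K}J^{-1/2}$. Its fixed point is Lipschitz in $B$. We take $J$ so large that this holds for all $3\le l\le m+2M+10$. The fixed point does not depend on $l$, since it is the limit of the iterates of $0$.

Denote the resulting density by $n[B]$. By \eqref{hj}, and because $n^0=1$ on $Q_j$ for $j>10$, the map $B\mapsto\mathcal B(n[B])$ has size and Lipschitz constant $O(h^2)$ from $[\,\cdot\,]_{l+1}$ to $[\,\cdot\,]_{l-1}$. Put $B_0=0$ and $B_{k+1}=\mathcal B(n[B_k])$. Each step loses two derivatives and gains $h^2$, so $[B_{M+1}-B_M]_{m+3}=O(h^{2M+2})$.

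Take $B=B_M$. Then (c) follows by Sobolev embedding. Also $[\Phi-\Phi^0]_{m+4}+[n-n^0]_{m+3}\le CJ^{-1/2}$, with $C$ independent of $J$, and the same holds for $n[B_{M-1}]$. Since $B=\mathcal B(n[B_{M-1}])$, this gives (a) and (b) for large $J$.
\end{proof}

\subsection{Small perturbations of the flow}

Let $\psi_a=\sqrt n\,e^{i\Phi/h}$ be given by Lemma~\ref{Lapp}. The linearization of \eqref{hnls} is
\[
Lu=ihu_t+\tfrac{h^2}2\Delta u+2nu+\psi_a^2\bar u .
\]
It is symmetric for the product $\mathrm{Re}\iint u_1\bar u_2$. To solve $Lz=g$ it suffices to estimate $u$ by $Lu$ when $u$ vanishes at \emph{both} ends of the time interval.

As in the solvability theory of Duistermaat and H\"ormander \cite{DH}, such an estimate is to be expected when no rays are trapped. On a radial flow the group velocity of short radial waves relative to the fluid never vanishes. This suggests a multiplier of Morawetz type built from the Lagrangian coordinate.

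For radial $u$ put $U=a+ib=re^{-i\Phi/h}u$ and $F=re^{-i\Phi/h}Lu$. Continue $U$, $F$, $v$ to $r<0$ as odd functions, and $n$, $B$ as even functions. The cells are now planar, and integrals are taken in $dt\,dr$. By \eqref{euler},
\begin{equation}\label{lin}
F+BU=F_1+iF_2,\qquad F_1=-h\mathcal Db+\tfrac{h^2}2a_{rr}+2na,\qquad F_2=h\mathcal Da+\tfrac{h^2}2b_{rr},
\end{equation}
where $\mathcal D=\partial_t+v\partial_r+\frac12v_r$ is antisymmetric. Let
\[
E_j^2=\iint_{Q_j}\big(h^2|U_r|^2+h^2R_j^{-2}|U|^2+na^2\big).
\]
The sign $\asymp$ below means equality up to absolute constant factors.

\begin{lemma}\label{Lmult}
There are weights $\mu_j>0$, with $\mu_{j+1}\asymp\mu_j$ for all $j$ and $\mu_j\asymp2^{-j/2}$ for $j\ge0$, such that for small $h$ and all radial $u\in C_c^\infty(\{t<0\})$
\begin{equation}\label{carl}
\sum\mu_jE_j^2\le Ch^{-2}\sum\mu_jR_j^2\|F\|^2_{L^2(Q_j)} .
\end{equation}
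\end{lemma}

\begin{proof}
\emph{The multiplier.} Let $y=(3\int_0^rn\,r'^2dr')^{1/3}$. Then $y_r=nr^2/y^2$, and the continuity equation gives $y_t+vy_r=0$. Measure $y$ in cell $j$ in the unit $Y_j=(R_j^5/T_j^2)^{1/3}$. Note that $2^{1/36}\le Y_{j+1}/Y_j\le2$.

On $Q_j$ we have $|y|^3\le C\sum_{i\le j+9}Y_i^3\le CY_j^3$. If $|r|\ge R_j/10$, integration over the outer half of the segment gives $|y|\ge cY_j$. For $|r|\le R_j/10$ we use $y=r(3\int_0^1n(t,\sigma r)\sigma^2d\sigma)^{1/3}$. Together with the formulas for $y_r$ and $y_t$, this shows that in cell units $y$ is bounded in $C^4$ and $y_r\ge c$, with absolute constants.

Let $N$ and $Z_0$ be large, and put
\[
\ell=\sum\chi_jY_j,\qquad Z=y^2+\ell^2/N^2,\qquad f=y\,\theta(Z).
\]
Here $\theta(1)=1$ and $2Z\theta'/\theta=\nu(Z)$. The function $\nu$ is smooth and nonincreasing, equal to $N$ for $Z\le Z_0$ and to $-1/2$ for $Z\ge2Z_0$. Regard $f$ as a function of $y$ and $\ell$. Then $f_y=\theta(1+\nu y^2/Z)\ge\theta/2$ and
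\[
\frac{|f_\ell|}{f_y}\le\frac{|\nu|}{2N\sqrt{1+\nu}}\le N^{-1/2},\qquad
\frac{|f|}{f_y}\le2|y|,\qquad
\frac{|f|}{f_y}\le\frac{|y|+\ell}N\quad\text{if }Z\le Z_0 .
\]
We have $f_r=f_yy_r+f_\ell\ell_r$ and
\[
q:=f_t+vf_r-fv_r=f_\ell(\ell_t+v\ell_r)-fv_r .
\]
Where $Z\ge Z_0$, the index $j$ is large, and $|v_r|+|n_r|\le2^{-j}$ in cell units by (b). So we can fix absolute values of $N$ and $Z_0$ such that everywhere
\begin{equation}\label{fcond}
f_r>0,\qquad|fn_r|\le\tfrac12nf_r,\qquad|q|\le\sqrt n\,f_r .
\end{equation}
Put $\mu_j=\theta(Y_j^2)Y_j/R_j$. These weights have the stated properties. On $Q_j$ we have $f_r\asymp\mu_j$, and $f/(\mu_jR_j)$ is bounded in $C^4$ in cell units.

\emph{The identity.} Since $[\mathcal D,f\partial_r]=q\partial_r-\frac12fv_{rr}$, integration by parts in \eqref{lin} gives
\begin{align*}
-\iint\big[F_1fa_r+F_2(fb)_r\big]
={}&\iint\Big[\tfrac{h^2}4f_r(a_r^2+3b_r^2)+(nf)_ra^2+hq\,ab_r\Big]\\
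&+\iint\Big[h(q_r+\tfrac12fv_{rr})ab-\tfrac{h^2}4f_{rrr}b^2\Big].
\end{align*}
By \eqref{fcond}, the first integrand on the right is at least $cf_r(h^2|U_r|^2+na^2)$. On $Q_j$ the second is bounded in modulus by $C\mu_j(hR_j^{-1}\sqrt n\,|ab|+h^2R_j^{-2}b^2)$. Also $|B|\le Ch^2/R_j^2$ by (a). Young's inequality now yields
\begin{equation}\label{pre}
\sum\mu_jE_j^2\le C\sum\mu_j\Big(h^{-2}R_j^2\|F\|^2_{L^2(Q_j)}+h^2R_j^{-2}\|U\|^2_{L^2(A_j')}\Big).
\end{equation}

\emph{Long waves.} It remains to remove the last term. We claim that for every $\eta>0$ there is $C_\eta$ such that, whenever $h_j$ is small enough,
\begin{equation}\label{long}
hR_j^{-1}\|U\|_{L^2(A_j')}\le\eta E_j+C_\eta h^{-1}R_j\|F\|_{L^2(Q_j)} .
\end{equation}
In cell units this inequality keeps its form, with $R_j=1$ and $h=h_j$. If it fails, there is a sequence with $h\to0$ and $\|U\|_{L^2(A')}=1$, for which $U$, $U_r$ and $a/h$ are bounded in $L^2(A)$ and $F/h^2\to0$.

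Extend the coefficients to $t>0$ with the bounds in (a). Since $U$ vanishes there, \eqref{lin} holds in the whole annulus. Dividing its two components by $h$ and $h^2$, we get
\[
\mathcal Db=2n\,\frac ah+\partial_r\Big(\frac h2a_r\Big)+o(1),\qquad
\mathcal D\frac ah+\frac12b_{rr}-\frac B{h^2}\,b=o(1),
\]
with remainders tending to zero in $L^2$. Locally $b$ is thus bounded in $L^2_tH^1_r$, and $b_t$ is bounded in $L^2_tH^{-1}_r$. By the Aubin--Lions lemma, a subsequence of $b$ converges in $L^2(A')$. Since $a\to0$, the limit has norm $1$.

Along a further subsequence, $a/h$ converges weakly, $n$ and $v$ converge in $C^5$, and $B/h^2$ converges uniformly to some $B_\infty$. The limit $b$ lies in $H^1_{\rm loc}$ and satisfies the elliptic equation
\[
\mathcal D(n^{-1}\mathcal Db)+b_{rr}-2B_\infty b=0 .
\]
It vanishes for $t>0$, hence identically by unique continuation \cite{Aron}. This contradiction proves \eqref{long}.

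By \eqref{hj}, all $h_j$ are small when $h$ is small. Inserting \eqref{long} with small $\eta$ into \eqref{pre} gives \eqref{carl}.
\end{proof}

\subsection{The exact solution}

From now on we work in the slab
\[
S=(-1/h,-\tau)\times\R^3,\qquad\tau=h^{400},
\]
and take $m=s+6$ in Lemma~\ref{Lapp}. Write $\|\cdot\|_\sigma$ for the norm of $L^2_tH^\sigma_x(S)$. In expressions $h^{-C}$ \emph{the exponent depends only on $s$}, and not on $K$, $M$ or $J$. Other constants, and the required smallness of $h$, may depend on all these parameters.

Only cells with $T_j\ge\tau/4$ meet $S$. Those with $j\le0$ satisfy $\mu_j^{\pm1}\le h^{-C}$, because the constants in $\mu_{j+1}\asymp\mu_j$ are absolute.

\begin{lemma}\label{Lsolv}
For small $h$ there is a real-linear operator $\mathcal S$ on radial functions with $L\mathcal Sg=g$ in $S$ and $\|\mathcal Sg\|_{C_tH^s_x}\le h^{-C}\|g\|_s$.
\end{lemma}

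\begin{proof}
Let $u\in C_c^\infty(S)$ be radial. Write $L=L_\infty+\mathcal W$, where $L_\infty$ is the linearization at $e^{it/h}$ and
\[
\mathcal Wu=2(n-1)u+(\psi_a^2-e^{2it/h})\bar u .
\]
By Lemma~\ref{Lapp}, the coefficients of $\mathcal W$ have $L^\infty_tH^{s+4}_x$ norms at most $h^{-C}$. For $r\ge1/h$ they and their gradients are $O(h^{K-2})=O(h^8)$.

First consider $L_\infty$. The Fourier components of the real and imaginary parts of $e^{-it/h}u$ obey a system of ordinary differential equations with the matrix
\[
\mathcal A=\frac1h\begin{pmatrix}0&k^2/2\\2-k^2/2&0\end{pmatrix},\qquad k=h|\xi| ,
\]
and with a source of size $h^{-1}L_\infty u$. Since $\|\mathcal A+\mathcal A^*\|=2/h$, a unitary transformation makes $\mathcal A$ triangular, with off-diagonal entry at most $2/h$ in modulus.

A scalar function $z$ supported in an interval of length $1/h$ satisfies $\|z\|_{L^2}\le h^{-1}\|z_t-\lambda z\|_{L^2}$ for every complex $\lambda$. To see this, integrate from the left end if $\mathrm{Re}\,\lambda\le0$ and from the right end otherwise. Applying this twice gives $\|u\|_1\le Ch^{-4}\|L_\infty u\|_1$. The part of $\mathcal W$ in $r\ge1/h$ can be absorbed, so
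\begin{equation}\label{ext}
\|u\|_1\le h^{-C}\big(\|Lu\|_1+\|u\|_{1,\rm loc}\big),
\end{equation}
where the last norm is taken over $r\le1/h$.

Now apply Lemma~\ref{Lmult} to $\zeta(r/R)u$ with $R\ge1/h$. By Hardy's inequality $\int_0^{1/h}|U|^2r^{-2}dr\le4\int_0^{1/h}|U_r|^2dr$, the left side of \eqref{carl} is at least $h^C\|u\|^2_{1,\rm loc}$. On the right side $\mu_jR_j^2\le h^{-C}R^{3/2}$, and the commutator of $L$ with the cutoff is $O(R^{-1}(|u|+|\nabla u|))$. Hence
\[
\|u\|_{1,\rm loc}\le h^{-C}\big(R^{3/4}\|Lu\|_0+R^{-1/4}\|u\|_1\big).
\]
Taking for $R$ a sufficiently large power of $1/h$ and using \eqref{ext}, we obtain
\begin{equation}\label{H1}
\|u\|_1\le h^{-C}\|Lu\|_1 .
\end{equation}
By density this also holds for smooth radial $u$ that are compactly supported in time and Schwartz in $x$.

Let $\mathcal M$ be the Fourier multiplier with symbol $\mathcal M(\xi)=\langle\xi/\Lambda\rangle^{-s-1}$, where $\Lambda\ge1$. We have
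\[
|1-\mathcal M(\xi)/\mathcal M(\xi')|\le C\Lambda^{-1}\langle\xi-\xi'\rangle^{s+1}.
\]
By Young's convolution inequality, $\mathcal W-\mathcal M\mathcal W\mathcal M^{-1}$ has norm at most $\Lambda^{-1}h^{-C}$ on $H^1$. Also
\[
L\mathcal Mu=\mathcal MLu+(\mathcal W-\mathcal M\mathcal W\mathcal M^{-1})\mathcal Mu .
\]
Apply \eqref{H1} to $\mathcal Mu$, and take for $\Lambda$ a power of $1/h$ large enough to absorb the last term. Then
\[
\|u\|_{-s}\le\|\mathcal Mu\|_1\le h^{-C}\|\mathcal MLu\|_1\le h^{-C'}\|Lu\|_{-s}.
\]

Since $L$ is symmetric and commutes with rotations, duality gives a radial solution $z=\mathcal Sg$ of $Lz=g$, linear in $g$, with $\|z\|_s\le h^{-C}\|g\|_s$. The equation then gives $\|ihz_t+\frac{h^2}2\Delta z\|_s\le h^{-C}\|g\|_s$. Start Duhamel's formula for the free equation at a time when $\|z(t)\|_{H^s}^2$ does not exceed its mean. This gives continuity in time and the stated bound.
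\end{proof}

By \eqref{res}, the function $\psi=\psi_a+z$ solves \eqref{hnls} if
\begin{equation}\label{fix}
z=-\mathcal S\big[(\mathcal B(n)-B)\psi_a+2\psi_a|z|^2+\bar\psi_az^2+|z|^2z\big].
\end{equation}
By Lemma~\ref{Lapp}(c), the first term in the bracket has norm at most $h^{M-C}$. Multiplication by $\psi_a$ has norm at most $h^{-C}$ on the algebra $H^s$. These exponents do not depend on $M$, so we may take $M\ge2K$ large compared with them. Then the right side of \eqref{fix} is a contraction of the ball $\|z\|_{C_tH^s_x}\le h^{M/2}$. Its fixed point gives an exact radial solution $\psi$ for $-1/h\le t\le-\tau$.

\subsection{Collapse and the limiting density}

We return to the original variables and put
\[
1+w(t,x)=e^{-it'/h}\psi(t',hx),\qquad t'=ht-1/h,\qquad0\le t\le t_1=h^{-2}-\tau/h .
\]
This $w$ corresponds to a solution of \eqref{nls} with $\beta=0$. It has three properties.

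First, it is small initially. The slice $t'=-1/h$ meets only cells with $2^j\ge1/(4h)$. There $e^{-it'/h}\psi_a-1$ and its derivatives up to order $s$ are $O(h^{-1}2^{(1-K)j})$, by Lemma~\ref{Lapp}(b). The change of scale multiplies $H^s$ norms by at most $h^{-3/2}$, so
\begin{equation}\label{p1}
\|w(0)\|_{H^s}\le Ch^{K-5}.
\end{equation}

Second, its $L^2$ norm stays moderate. At any time the cells with $j\le10$ have bounded total volume and contribute at most $C\sum_{j\le10}Y_j^3\le C$ to $\int n\,dx$. On the other cells we use (b) again. This gives
\begin{equation}\label{p2}
\|w(t)\|_{L^2}\le Ch^{-5/2},\qquad0\le t\le t_1 .
\end{equation}

Third, it is strongly compressed at the end. Choose $j$ with $2\tau\le T_j<4\tau$. In the variables of \eqref{hnls}, the region $T_j/2\le|t'|\le T_j$, $r\le R_j$, $t'<0$, lies in $Q_j\cap\overline S$. There $|\psi|^2\ge cR_j^2/T_j^2\gg1$. Therefore
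\begin{equation}\label{p3}
\int_0^{t_1}W\,dt\ge c\,h^{-4}R_j^7/T_j^3\ge c'h^{-4}\tau^{-1/12}=c'h^{-112/3}.
\end{equation}

\begin{proof}[Proof of the Theorem]
Given $s$ and $\kappa$, choose $K\ge10$ with $\kappa(K-6)\ge3$. Then choose $M$ as after \eqref{fix}, and $J$ by Lemma~\ref{Lapp}. Put $h=\varepsilon^{1/(K-6)}$ and $\Theta=h^{-3}$. For small $\varepsilon$ we have $t_1+1\le\Theta\le\varepsilon^{-\kappa}$, and \eqref{p1} gives $\|w(0)\|_{H^s}\le\varepsilon/2$. By \eqref{p1}--\eqref{p3},
\[
\|w(0)\|_{H^2}<1,\qquad\sup_{t\le t_1}\|w(t)\|_{L^2}<\Theta,\qquad\int_0^{t_1}W\,dt>h^{-37}>C\Theta^{12},
\]
where $C$ is the constant of Lemma~\ref{Lvir}.

Existence on $[0,t_1]$ and these strict inequalities persist when the initial data vary slightly in $H^2$ and $\beta\ge0$ is small. Choose a radial $w_*\in C_c^\infty$ close enough to $w(0)$ in $H^s$, and then choose $\delta$ small. Then $\|w_*\|_{H^s}\le\varepsilon$, and every solution considered in the Theorem satisfies the three inequalities.

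By Lemma~\ref{Lvir}, none of these solutions can exist on $[0,t_1+1]$ with $\beta|\psi|^2\le1/3$. For $\beta=0$ this is assertion (i). For $\beta>0$ a solution obeying this bound can be continued, so the bound must fail. This is assertion (ii).
\end{proof}

In physical units the density in (ii) is $|G|/(3\beta_0)$. This is two thirds of the density at which the instability disappears, which Ref.~\onlinecite{FK} identifies with the condensed phase. The collapse time is at most $\varepsilon^{-\kappa}\hbar/(|G|n_0)$, with $\kappa$ as small as we please. By Gronwall's inequality it is at least of order $\ln(1/\varepsilon)\,\hbar/(|G|n_0)$.

We have not shown that the logarithmic time is attained. The proof also does not identify the final form of the singularity or describe the growth of the drop, and it leaves open whether the collapse survives nonradial changes of the data.

\begin{thebibliography}{99}
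\bibitem{TH} H. Tamura and C.-L. Hung, \emph{Attractive multidimensional condensates--experiments}, arXiv:2604.13370.
\bibitem{FK} V. V. Flambaum and E. Kuznetsov, \emph{Nonlinear dynamics of ultra-cold gas: collapse of Bose gas with attractive interaction}, in \emph{Singularities in Fluids, Plasmas and Optics} (Heraklion, 1992), edited by R. E. Caflisch and G. C. Papanicolaou (Kluwer); posted on arXiv in June 2012.
\bibitem{VPT} S. N. Vlasov, V. A. Petrishchev, and V. I. Talanov, Radiophys. Quantum Electron. \textbf{14}, 1062 (1971).
\bibitem{Glassey} R. T. Glassey, J. Math. Phys. \textbf{18}, 1794 (1977).
\bibitem{OT} T. Ogawa and Y. Tsutsumi, J. Differential Equations \textbf{92}, 317 (1991).
\bibitem{Yang} B. Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.
\bibitem{DS} R. Donninger and B. Sch\"orkhuber, \emph{Self-similar blowup for the cubic Schr\"odinger equation}, arXiv preprint (2024).
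\bibitem{Munoz} C. Mu\~noz, \emph{Instability in nonlinear Schr\"odinger breathers}, arXiv:1608.08169.
\bibitem{BM} G. Biondini and D. Mantzavinos, \emph{Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability}, arXiv:1512.06095.
\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, Sov. Phys. JETP \textbf{64}, 773 (1986).
\bibitem{Gerard} P. G\'erard, \emph{Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire}, S\'eminaire EDP, \'Ecole Polytechnique (1992--1993).
\bibitem{Thomann} L. Thomann, J. Differential Equations \textbf{245}, 249 (2008).
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, 2003).
\bibitem{MRS} F. Merle, P. Rapha\"el, and J. Szeftel, Duke Math. J. \textbf{163}, 369 (2014).
\bibitem{Strauss} W. A. Strauss, Commun. Math. Phys. \textbf{55}, 149 (1977).
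\bibitem{Mal} B. Malgrange, Ann. Inst. Fourier \textbf{6}, 271 (1956).
\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, 1970), Chap.~VI.
\bibitem{Aron} N. Aronszajn, J. Math. Pures Appl. \textbf{36}, 235 (1957).
\bibitem{DH} J. J. Duistermaat and L. H\"ormander, Acta Math. \textbf{128}, 183 (1972).
\end{thebibliography}

\end{document}
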